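\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sn}{\mathfrak{S}_n}

\title{Concentration of the bootstrap empirical process, with a short supermartingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the framework of the exchangeably weighted bootstrap, Maillard and Saumard proved that the supremum of the bootstrap empirical process has a sub-Gaussian right tail, conditionally on the data and on the set of weights. We give a short, self-contained proof, which also lowers their constant from $9$ to $4$. The idea is to put the compensator of the usual exponential supermartingale inside the supremum. The only tools are a calculus lemma and Jensen's inequality. We also shorten the proof of their companion result, on the conditional expectation of the supremum, by reducing its self-bounding property to one linear identity.
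\end{abstract}

\tableofcontents

\section{Introduction}

Resampling lets a statistician calibrate tests and confidence regions without knowing the law of the statistic at hand. When that statistic is the supremum of an empirical process, the analysis of the method comes down to the study of a supremum of randomly weighted sums.

The asymptotic theory is classical. It is due to Gin\'e and Zinn \cite{GZ} for Efron's bootstrap, and to Pr{\ae}stgaard and Wellner \cite{PW} for exchangeable weights. At a fixed sample size, Foygel Barber \cite{Barber} treated a single weighted sum. Maillard and Saumard \cite{MS} then obtained two concentration inequalities for the supremum over a general bounded class.

This article gives simpler proofs of both inequalities. Let $\cT$ be a non-empty class of measurable functions from a measurable space $E$ to $[-1,1]$. Let $\xi\in\R^n$ be an exchangeable random vector whose coordinates sum to zero, with $\kappa=\EE[|\xi_1|]<\infty$. For $x\in E^n$, set
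\[
\overline g(x)=\EE\left[\sup_{t\in\cT}\sum_{i=1}^n\xi_i t(x_i)\right],
\qquad
v_+(x)=\sup_{t\in\cT}\sum_{i=1}^n\Bigl(t(x_i)-\frac1n\sum_{j=1}^n t(x_j)\Bigr)^2 .
\]
The first statement concerns the randomness of the data. It is \cite[Theorem 1]{MS}, with $3\kappa u$ in place of $5\kappa u$.

\begin{theorem}\label{thm_data}
Suppose that $\overline g$ is measurable and that $X=(X_1,\dots,X_n)$ has independent coordinates. Put $\mu=\EE[\overline g(X)]$. For every $u>0$, each of the inequalities
\[
\overline g(X)\le \mu+\sqrt{12\kappa u\mu}+3\kappa u,
\qquad
\overline g(X)\ge \mu-\sqrt{12\kappa u\mu}
\]
holds with probability at least $1-e^{-u}$.
\end{theorem}

The second statement concerns the randomness of the weights. It is the harder of the two, and it is our main subject.

\begin{theorem}\label{thm_main}
Fix $w\in[a,b]^n$ and $x\in E^n$, draw $\sigma$ uniformly from the symmetric group $\Sn$, and put
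\[
g_x(\sigma)=\sup_{t\in\cT}\sum_{i=1}^n w_{\sigma(i)}t(x_i),
\qquad
\Delta=\min\left\{(b-a)\sqrt{v_+(x)},\,2\|w\|_2\right\}.
\]
For every $\theta\ge0$,
\begin{equation}\label{eq_mgf}
\EE\left[e^{\theta(g_x(\sigma)-\EE[g_x(\sigma)])}\right]\le e^{\theta^2\Delta^2}.
\end{equation}
Consequently, for every $u>0$, with probability at least $1-e^{-u}$,
\[
g_x(\sigma)-\EE[g_x(\sigma)]\le 2\Delta\sqrt u\le 4\min\left\{(b-a)\sqrt{v_+(x)},\,\|w\|_2\right\}\sqrt u .
\]
\end{theorem}

This contains \cite[Theorem 2]{MS}, where the constant is $9$ instead of $4$. It also contains the exponential form \cite[Theorem 18]{MS}, which assumes $n\ge34$ and has $\min\{19(b-a)^2v_+(x),\,4.2\|w\|_2^2\}$ in place of $\Delta^2$.

Three routes to an inequality of this kind are already available. The proof in \cite{MS} combines Chatterjee's exchangeable pairs, the duality formula for entropy, and a four-stage analysis of a stopping time for the random transposition walk. It passes through a bound for arbitrary functions on $\Sn$ \cite[Theorem 14]{MS}, which we neither use nor reprove.

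A second route starts from Talagrand's convex distance inequality on $\Sn$ \cite{Tal}, which Adamczak, Chafa\"i and Wolff \cite{ACW} applied to convex Lipschitz functions. Its transport-entropy form, due to Samson \cite{Sam17}, implies \eqref{eq_mgf} with $2\Delta^2$ in place of $\Delta^2$.

The third route, the shortest that we know of, goes through the modified log-Sobolev inequality for random transpositions \cite{GQ,Goel,BT}. It was applied to suprema of permuted sums in \cite{APS,Pol}, and it also leads to $2\Delta^2$. Written out in full, it requires the chain rule for entropy, a convexity estimate for Dirichlet forms, a recursion for the log-Sobolev constant, a symmetrization to bring in one-sided differences, and finally Herbst's differential inequality.

Our proof of Theorem \ref{thm_main} involves no Markov chain, no entropy and no convex distance, and it quotes no concentration result. As in Maurey's martingale argument \cite{Mau79}, we reveal $\sigma(1),\sigma(2),\dots$ in turn. That argument pays at each step for the worst function in $\cT$, and so produces a sum of suprema where $v_+(x)$ is a supremum of sums. We charge each function its own cost \emph{before} taking the supremum, and we check that the exponential process is still a supermartingale. An average over the order of revelation then gives the theorem.

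Section \ref{sec_setting} fixes the notation. Section \ref{sec_self} describes the argument for Theorem \ref{thm_data}, whose details are in the Supplementary Material (Section \ref{sec_supp}). Section \ref{sec_cond} contains the whole proof of Theorem \ref{thm_main} and does not depend on Sections \ref{sec_self} and \ref{sec_supp}.

\section{The bootstrap supremum and random permutations}\label{sec_setting}

We take $n\ge2$, since both theorems are trivial for $n=1$. We write $\tau_{ij}$ for the transposition of $i$ and $j$, with $\tau_{ii}$ the identity, and $s_+=\max(s,0)$. The measurability of $\overline g$ in Theorem \ref{thm_data} holds under the standing assumption of \cite{MS} that $\cT$ is separable for pointwise convergence, because the supremum can then be restricted to a countable subclass.

An exchangeable vector keeps its law when it is shuffled by an independent uniform permutation $\sigma$. Conditionally on the data $X=x$ and on the unshuffled weights $w$, the bootstrap supremum is therefore the variable $g_x(\sigma)$ of Theorem \ref{thm_main}. It is a supremum of functions on $\Sn$, and we attach a variance proxy to each of them.

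\begin{definition}\label{def_D}
For $f:\Sn\to\R$, let
\[
d_{ij}(f)=\max_{\pi\in\Sn}|f(\pi)-f(\pi\circ\tau_{ij})|,
\qquad
D(f)=\frac1{2n}\sum_{i,j=1}^n d_{ij}(f)^2 .
\]
\end{definition}

The normalization matches the identity
\begin{equation}\label{eq_var}
\frac1{2n}\sum_{i,j=1}^n(z_i-z_j)^2=\sum_{i=1}^n\Bigl(z_i-\frac1n\sum_{j=1}^nz_j\Bigr)^2\le\|z\|_2^2,\qquad z\in\R^n .
\end{equation}

\section{Self-bounding property of the conditional mean}\label{sec_self}

Like Maillard and Saumard, we derive Theorem \ref{thm_data} from the fact that $\overline g$ is self-bounding. We use this fact in the following form.

\begin{lemma}\label{lem_self}
Let $x,y\in E^n$, and let $x^i$ be obtained from $x$ by replacing $x_i$ with $y_i$. Then
\[
\overline g(x)-\overline g(x^i)\le2\kappa\quad\text{for all }i,
\qquad
\sum_{i=1}^n\bigl(\overline g(x)-\overline g(x^i)\bigr)\le2\overline g(x).
\]
\end{lemma}

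The proof is in Section \ref{ssec_self}. It keeps the idea of \cite{MS} of averaging over transpositions, but needs neither their proxy functions nor a measurable choice of near-maximizers. The increment bound is $2\kappa$, against $(3-2/n)\kappa$ in \cite{MS}. Thanks to this gain, both tails follow from one elementary integration (Section \ref{ssec_data}), and the finer theorems on self-bounding functions quoted in \cite{MS} are not needed.

\section{Concentration given the data}\label{sec_cond}

Theorem \ref{thm_main} will follow at once from the next inequality.

\begin{proposition}\label{prop_main}
Let $\cF\subset\R^{\Sn}$ be a non-empty compact set of functions, and let $\sigma$ be uniform on $\Sn$. Then
\[
\EE\left[\exp\max_{f\in\cF}\bigl\{f(\sigma)-D(f)\bigr\}\right]\le\exp\EE\left[\max_{f\in\cF}f(\sigma)\right].
\]
\end{proposition}

This is an analogue for permutations of Vitale's inequality for Gaussian processes \cite{Vit}. Proving a penalized inequality one coordinate at a time is the principle of Maurey's infimum-convolution method for product measures \cite{Mau91}. Our proof has three steps.

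\subsection{A one-dimensional inequality}

The first lemma plays the role of Hoeffding's lemma. It is a one-dimensional infimum-convolution inequality of the kind that Samson used for product measures \cite{Sam03,Sam07}, and we claim no novelty for it.

\begin{lemma}\label{lem_one}
Let $U\le Y$ be real random variables taking finitely many values. For $s\in\R$, put $\varphi(s)=s-\frac12\EE[(s-Y)_+^2]$. Then $\EE[e^{\varphi(U)}]\le e^{\EE[Y]}$.
\end{lemma}

\begin{proof}
Let $\psi(s)=\EE[\min(s,Y)]=s-\EE[(s-Y)_+]$. We have $\varphi(s)\le s$ and
$\varphi'(s)=1+\psi(s)-s\le e^{\psi(s)-s}$. Hence $(e^{\varphi})'\le e^{\psi}$, and $e^{\varphi}$ vanishes at $-\infty$. Moreover $\psi'(s)=\PP(Y>s)$ except at finitely many points, and $\psi$ goes from $-\infty$ to $\EE[Y]$. Since $U\le Y$,
\[
\EE\bigl[e^{\varphi(U)}\bigr]\le\EE\left[\int_{-\infty}^Ye^{\psi(s)}\,ds\right]=\int_{\R}\psi'(s)e^{\psi(s)}\,ds=e^{\EE[Y]}.\qedhere
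\]
\end{proof}

\subsection{Revealing the permutation}

The cost charged to $f$ at step $k$ is
\[
q_k(f)=\frac1{2(n-k+1)}\sum_{j=k}^nd_{kj}(f)^2 .
\]
For $0\le k\le n$, define
\[
G_k(\pi)=\max_{f\in\cF}\Bigl\{f(\pi)-\sum_{l=1}^kq_l(f)\Bigr\},
\qquad
M_k=\EE\bigl[G_k(\sigma)\mid\sigma(1),\dots,\sigma(k)\bigr].
\]

\begin{lemma}\label{lem_super}
The sequence $(e^{M_k})_{0\le k\le n}$ is a supermartingale.
\end{lemma}

\begin{proof}
Fix $k\ge1$ and condition throughout on $\sigma(1),\dots,\sigma(k-1)$. Then $\sigma(k)$ is uniform on the set $R$ of the $n-k+1$ unused values. Put
\[
y_r=\EE[G_{k-1}(\sigma)\mid\sigma(k)=r]\quad(r\in R),\qquad Y=y_{\sigma(k)},
\]
so that $\EE[Y]=M_{k-1}$. Let $\sigma^r=\sigma\circ\tau_{k,\sigma^{-1}(r)}$ be the result of swapping the value $r$ into position $k$. For each $r'\in R$, this swap is a bijection from $\{\sigma(k)=r'\}$ onto $\{\sigma(k)=r\}$. Therefore
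\begin{equation}\label{eq_swap}
\EE[G_{k-1}(\sigma^r)\mid\sigma(k)]=y_r .
\end{equation}

Choose $f\in\cF$, depending on $\sigma$, that attains $G_k(\sigma)$, and let $H=f(\sigma)-\sum_{l<k}q_l(f)$. This $f$ is a candidate in the maxima defining $G_{k-1}(\sigma)$ and $G_{k-1}(\sigma^r)$, so
\[
H\le G_{k-1}(\sigma),\qquad H-G_{k-1}(\sigma^r)\le f(\sigma)-f(\sigma^r)\le d_{k,\sigma^{-1}(r)}(f).
\]
As $r$ runs over $R$, the position $\sigma^{-1}(r)$ runs over $\{k,\dots,n\}$. Thus
\[
G_k(\sigma)=H-q_k(f)\le H-\frac1{2|R|}\sum_{r\in R}\bigl(H-G_{k-1}(\sigma^r)\bigr)_+^2 .
\]
Take expectations given $\sigma(k)$, and set $U=\EE[H\mid\sigma(k)]\le Y$. Jensen's inequality for $s\mapsto s_+^2$ and \eqref{eq_swap} give
\[
M_k\le U-\frac1{2|R|}\sum_{r\in R}(U-y_r)_+^2=\varphi(U),
\]
with $\varphi$ as in Lemma \ref{lem_one}. By that lemma, $\EE[e^{M_k}]\le e^{\EE[Y]}=e^{M_{k-1}}$.
\end{proof}

\subsection{Averaging over the order}

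\begin{proof}[Proof of Proposition \ref{prop_main}]
The numbering of the positions is arbitrary, so Lemma \ref{lem_super} also applies when they are revealed in the order $\rho(1),\dots,\rho(n)$, for any fixed $\rho\in\Sn$. The inequality $\EE[e^{M_n}]\le e^{M_0}$ then reads
\begin{equation}\label{eq_order}
\EE\left[\exp\max_{f\in\cF}\bigl\{f(\sigma)-p_\rho(f)\bigr\}\right]\le\exp\EE\left[\max_{f\in\cF}f(\sigma)\right],
\end{equation}
where
\[
p_\rho(f)=\sum_{1\le k<j\le n}\frac{d_{\rho(k)\rho(j)}(f)^2}{2(n-k+1)} .
\]
For $k\ne j$, the average of $d_{\rho(k)\rho(j)}(f)^2$ over $\rho$ is $2D(f)/(n-1)$. Hence
\[
\frac1{n!}\sum_{\rho\in\Sn}p_\rho(f)=\frac{D(f)}{n-1}\sum_{k=1}^{n-1}\frac{n-k}{n-k+1}\le D(f).
\]
The left-hand side of \eqref{eq_order} is a convex, non-increasing functional of the penalty $p_\rho$. Averaging \eqref{eq_order} over $\rho$ thus proves the proposition.
\end{proof}

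\subsection{Back to the bootstrap supremum}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $K\subset[-1,1]^n$ be the closure of $\{(t(x_i))_{i\le n}:t\in\cT\}$. For $z\in K$, put $f_z(\pi)=\theta\sum_iw_{\pi(i)}z_i$, so that $\max_{z\in K}f_z=\theta g_x$. Since
\[
f_z(\pi)-f_z(\pi\circ\tau_{ij})=\theta(w_{\pi(i)}-w_{\pi(j)})(z_i-z_j),
\]
we have $d_{ij}(f_z)\le\theta(b-a)|z_i-z_j|$. By \eqref{eq_var}, $D(f_z)\le\theta^2(b-a)^2v_+(x)$.

Now exchange the roles of $w$ and $z$. The functions $\tilde f_z(\pi)=\theta\sum_iw_iz_{\pi(i)}$ satisfy $d_{ij}(\tilde f_z)\le2\theta|w_i-w_j|$, whence $D(\tilde f_z)\le4\theta^2\|w\|_2^2$. Their maximum at $\sigma$ is $\theta g_x(\sigma^{-1})$, which has the same law as $\theta g_x(\sigma)$.

Proposition \ref{prop_main}, applied to each of these two families, gives \eqref{eq_mgf}. The tail bound follows from Markov's inequality with $\theta=\sqrt u/\Delta$, or with $\theta\to\infty$ if $\Delta=0$.
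\end{proof}

\section{Supplementary material}\label{sec_supp}

\subsection{Proof of Lemma \ref{lem_self}}\label{ssec_self}

Changing $x_i$ moves each sum $\sum_k\xi_kt(x_k)$ by at most $2|\xi_i|$, which gives the first inequality.

For the second, define $\Phi(h)=\EE[\sup_{t\in\cT}\sum_k\xi_kh_k(t)]$ for any $n$-tuple $h$ of bounded functions on $\cT$. The functional $\Phi$ is subadditive and positively homogeneous. It is invariant under permutations of the $h_k$, because $\xi$ is exchangeable. It is unchanged when one function is added to all the $h_k$, because $\sum_k\xi_k=0$.

Write $\delta_e(t)=t(e)$ for $e\in E$. Let $h^{ij}$ be the tuple $(\delta_{x^i_k})_{k\le n}$ with its entries $i$ and $j$ exchanged, so that $\Phi(h^{ij})=\overline g(x^i)$. Its $k$-th entry is $\delta_{y_i}$ if $j=k$, is $\delta_{x_j}$ if $i=k\ne j$, and is $\delta_{x_k}$ for the other $(n-1)^2$ pairs $(i,j)$. Therefore
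\[
\sum_{i,j=1}^nh^{ij}_k=n(n-2)\,\delta_{x_k}+\sum_{i=1}^n(\delta_{x_i}+\delta_{y_i}).
\]
The last sum does not depend on $k$, so
\[
n(n-2)\,\overline g(x)=\Phi\Bigl(\sum_{i,j}h^{ij}\Bigr)\le\sum_{i,j}\Phi(h^{ij})=n\sum_{i=1}^n\overline g(x^i).
\]
Dividing by $n$ and rearranging gives the claim. \qed

\subsection{Proof of Theorem \ref{thm_data}}\label{ssec_data}

We use the standard Herbst argument for self-bounding functions, as in \cite{Maurer}. It starts from the basic inequality of the entropy method for independent variables \cite[Theorem 6.6]{BLM}. Let $Z$ be a bounded measurable function of $X$, and let $Z_i$ be a bounded measurable function of $(X_j)_{j\ne i}$ for each $i$. With $\phi(s)=e^s-s-1$, that inequality states that for every $\lambda\in\R$,
\begin{equation}\label{eq_ent}
\lambda\EE[Ze^{\lambda Z}]-\EE[e^{\lambda Z}]\log\EE[e^{\lambda Z}]\le\sum_{i=1}^n\EE\left[e^{\lambda Z}\phi\bigl(-\lambda(Z-Z_i)\bigr)\right].
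\end{equation}

Lemma \ref{lem_self} with $y=x$ shows that $\overline g\ge0$, and clearly $\overline g\le n\kappa$. We may therefore assume $\mu>0$ and $\kappa>0$. Let $Z=\overline g(X)/(2\kappa)$ and $m=\EE[Z]$. Let $Z_i$ be the essential infimum of $Z$ in its $i$-th argument, with respect to the law of $X_i$. By Fubini's theorem, $Z_i$ is measurable and $Z_i\le Z$ almost surely. An essential infimum is no smaller than the infimum, so Lemma \ref{lem_self} gives, almost surely,
\[
0\le Z-Z_i\le1,\qquad\sum_{i=1}^n(Z-Z_i)^2\le\sum_{i=1}^n(Z-Z_i)\le2Z .
\]

Put $L(\lambda)=\log\EE[e^{\lambda Z}]$. Since $\phi(s)\le\frac34s^2$ for $s\le1$, Inequality \eqref{eq_ent} yields $\lambda L'-L\le\frac32\lambda^2L'$ for $\lambda\ge-1$. This says that $(\frac1\lambda-\frac32)L(\lambda)$, which extends continuously by the value $m$ at $0$, is non-increasing on $[-1,\infty)$. On both sides of $0$ we get $(1-\frac32\lambda)L(\lambda)\le\lambda m$, and so
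\[
\log\EE\bigl[e^{\lambda(Z-m)}\bigr]\le\frac{3m\lambda^2}{2-3\lambda},\qquad-1\le\lambda<\frac23 .
\]

Let $s=\sqrt{2u/(3m)}$. Markov's inequality with $\lambda=s/(1+\frac32s)$ gives
\[
\PP\Bigl(Z>m+\sqrt{6mu}+\tfrac32u\Bigr)\le e^{-u}.
\]
If $s\le1$, the choice $\lambda=-s$ gives $\PP(Z<m-\sqrt{6mu})\le e^{-u}$. If $s>1$, this last event is empty, because $Z\ge0$ and $\sqrt{6mu}=3ms>m$. Multiplying by $2\kappa$ proves the theorem. \qed

\end{document}
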